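\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Oq}{\mathcal{O}_q(SL(2))}
\newcommand{\I}{\mathrm{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dt}{\mathbin{\dot\otimes}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\End}{End}

\title[Galois objects and invertible matrices]{An elementary classification of Galois objects over the quantum group of a bilinear form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of Aubriot's classification of the Galois objects over the quantum group of a nondegenerate bilinear form, the base ring being a principal ideal domain. A computation with one invertible rectangular matrix replaces fibre functors and bi-Galois theory. Over a field, we also prove the existence of these objects without the diamond lemma.
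\end{abstract}

\maketitle

\section*{Introduction}

Dubois-Violette and Launer \cite{DVL} attached to every matrix $E\in GL_n(k)$ a Hopf algebra $\B(E)$, the quantum symmetry group of the bilinear form $E$. The family contains $\Oq$. To compare two members of the family, Bichon \cite{B1} introduced $\B(E)$-comodule algebras $\B(E,F)$ depending on a second invertible matrix $F$, possibly of another size.

Aubriot \cite[Theorems 4 and 7]{A} proved that these algebras account for all Galois objects. Precisely, if $k$ is a principal ideal domain (PID) and $n\geq 2$, every $\B(E)$-Galois object is isomorphic to some $\B(E,F)$, with $F$ of size at least $2$ and $\Tr(F^{-1}F^t)=\Tr(E^{-1}E^t)$, and its isomorphism class corresponds exactly to the congruence class of $F$. When $k$ is a field, all such matrices $F$ occur \cite[Corollary 9]{A}. We give a simpler proof of these statements in the same generality. The partial results of \cite{A} on homotopy are not considered here.

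The proof in \cite{A} passes to Ulbrich's fibre functor \cite{U1}, \cite{U2} and uses its monoidal structure and its behaviour on duals. It also relies on the groupoid of bi-Galois objects, on Schneider's result that morphisms of Galois objects are bijective \cite[Remark 3.11]{S}, and on Bichon's theorem that $\B(E,F)\neq 0$, whose proof is a long verification with the diamond lemma \cite[Section 4]{B1}. The most economical account known to us is \cite[Section 4]{B2}, which works over a field and organizes the fibre functor method with cogroupoids. The same method is applied to other Hopf algebras in \cite{M}. Related categorical classifications can be found in \cite{EO}, \cite{O} and \cite{Y}.

Our starting point is that a Galois object $Z$ carries an \emph{invertible} rectangular matrix $T$ on which $\B(E)$ coacts by matrix multiplication. Invertibility gives everything else. The scalar matrix $F=T^tET$ is nondegenerate and $T$ satisfies all the relations of $\B(E,F)$. Multiplication by $T$ is a reversible change of variables, whence $\B(E,F)\cong Z$. Finally, two choices of $T$ differ by a scalar matrix, whence the uniqueness of $F$. For the existence statement we build a nonzero module by repeatedly splitting an idempotent. No theorem on Hopf-Galois extensions or tensor categories is used.

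Several ingredients come from earlier work. The matrix $T$ and the formula $F=T^tET$ appear in \cite{A}. The isomorphism in the proof of Lemma~\ref{frame} is Ulbrich's \cite{U1}, for a single comodule. Lemma~\ref{operations} expresses the structure maps of \cite[Section 3]{B1}, and Proposition~\ref{change} is the computation of \cite[Proposition 3.3]{B1}, performed with coefficients in an arbitrary algebra. In Section~4, the reduction to a form of rank two is taken from \cite{B1} and the recursion is modelled on Wenzl's \cite{W}. We have not found the resulting module in the literature.

Section~1 fixes the terminology, and Section~2 contains the matrix computations. The classification over a PID is proved in Section~3. Section~4, which is not needed for Section~3, treats existence over a field.

\section{Galois objects and matrix notation}

Let $k$ be a nonzero commutative ring. Algebras and tensor products are over $k$. If $Z$ is a faithfully flat $k$-module, a linear map $f$ is injective (resp.\ surjective) as soon as $f\otimes\id_Z$ is. We use this constantly.

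Let $H$ be a Hopf algebra and $Z$ a left $H$-comodule algebra with coaction $\delta$. An element $c\in Z$ is {\bf coinvariant} if $\delta(c)=1\otimes c$. The {\bf canonical map} is
\[
\can: Z\otimes Z\to H\otimes Z,\qquad \can(x\otimes y)=\delta(x)(1\otimes y).
\]
We call $Z$ an {\bf $H$-Galois object} if it is faithfully flat over $k$, its algebra of coinvariants is $k$, and $\can$ is bijective. Isomorphisms of Galois objects are isomorphisms of comodule algebras, and $\Gal(H)$ is the set of isomorphism classes. The condition on coinvariants is well known to be redundant.

\begin{lemma}\label{coinv}
If $Z$ is faithfully flat and $\can$ is bijective, then $Z$ is a Galois object.
\end{lemma}

\begin{proof}
Let $C$ be the algebra of coinvariants. By flatness $C\otimes Z$ embeds in $Z\otimes Z$, and $\can(c\otimes y)=1\otimes cy$ for $c\in C$. Hence the multiplication $C\otimes Z\to Z$ is injective. Since the composite $k\otimes Z\to C\otimes Z\to Z$ is bijective, so is its first arrow, and therefore so is $k\to C$.
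\end{proof}

Linear maps are applied to matrices entry by entry. An $n\times m$ matrix $T$ over an algebra $R$ is {\bf invertible} if there is an $m\times n$ matrix $S$ over $R$ with $TS=\I_n$ and $ST=\I_m$. This does not force $m=n$ when $R$ is noncommutative. The rule $(XY)^t=Y^tX^t$ is valid whenever the entries of $X$ commute with those of $Y$, and in particular when one of the two matrices is {\bf scalar}, that is, has entries in $k$. For matrices $X$ over $R$ and $Y$ over $R'$ of compatible sizes, we put
\[
X\dt Y=(X\otimes 1)(1\otimes Y)=\Big(\sum_l x_{il}\otimes y_{lj}\Big)_{i,j}.
\]
For an invertible scalar matrix $F$, we write $F^{-t}=(F^{-1})^t$ and
\[
\tau(F)=\Tr(F^{-1}F^t)=\sum_{i,j}(F^{-1})_{ij}F_{ij}.
\]

\section{Isometries and the algebras $\B(E,F)$}

Let $n,m\geq 1$, $E\in GL_n(k)$ and $F\in GL_m(k)$. An {\bf $(E,F)$-isometry} over an algebra $R$ is an invertible $n\times m$ matrix $T$ over $R$ such that $T^tET=F$. Its inverse is necessarily $F^{-1}T^tE$. Thus $T$ is an isometry if and only if
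\begin{equation}\label{rel}
T^tET=F\qquad\text{and}\qquad TF^{-1}T^t=E^{-1}.
\end{equation}

Bichon's algebra $\B(E,F)$ is generated by the entries of an $n\times m$ matrix $z$, with \eqref{rel} for $T=z$ as defining relations. In other words, algebra maps $\B(E,F)\to R$ are the same as $(E,F)$-isometries over $R$. The Hopf algebra $\B(E)$ is $\B(E,E)$. Its matrix of generators is denoted by $a$, and $\Delta(a)=a\dt a$, $\varepsilon(a)=\I_n$. It coacts on $\B(E,F)$ by $\delta(z)=a\dt z$. These maps are well defined by the first part of the next lemma.

\begin{lemma}\label{operations}
Let $T$ be an $(E,F)$-isometry over $R$, with inverse $S$.
\begin{enumerate}
\item If $T'$ is an $(F,F')$-isometry over $R'$, then $T\dt T'$ is an $(E,F')$-isometry over $R\otimes R'$.
\item The matrix $S$ is an $(F,E)$-isometry over the opposite algebra $R^{\op}$.
\end{enumerate}
\end{lemma}

\begin{proof}
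(1) The matrices $T\otimes 1$ and $1\otimes T'$ are invertible, and the entries of the first commute with those of the second. So their product $U$ is invertible and $U^tEU=1\otimes (T')^tFT'=F'$.

(2) Transposing $FS=T^tE$ gives $S^tF^t=E^tT$. Hence, over $R$,
\[
S^tF^tS=E^t\qquad\text{and}\qquad SE^{-t}S^t=F^{-t}.
\]
Read in $R^{\op}$, the $(j,i)$ entries of these identities are the $(i,j)$ entries of $S^tFS=E$ and $SE^{-1}S^t=F^{-1}$.
\end{proof}

The existence of an isometry imposes two conditions on $F$.

\begin{lemma}\label{necessary}
Let $k$ be a domain and let $T=(t_{ij})$ be an $(E,F)$-isometry over an algebra containing $k$. Then $\tau(F)=\tau(E)$. If $n\geq 2$, then $m\geq 2$.
\end{lemma}

\begin{proof}
The two relations \eqref{rel} give
\[
\tau(F)=\sum_{i,j,p,q}(F^{-1})_{ij}E_{pq}\,t_{pi}t_{qj}=\sum_{p,q}E_{pq}(E^{-1})_{pq}=\tau(E).
\]
If $m=1$, then $T$ is a column $(t_i)$ and the products $c_{ij}=t_it_j$ form the invertible scalar matrix $F_{11}E^{-1}$. Fix $p,q$ with $c_{pq}\neq 0$. The identity $c_{ij}c_{pq}=t_i(t_jt_p)t_q=c_{iq}c_{jp}$ shows that $(c_{ij})$ has rank one over the fraction field of $k$. Thus $n=1$.
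\end{proof}

We now come to the change of variables. Given an $(E,F)$-isometry $T$ over $R$, Lemma~\ref{operations} provides an algebra map $\rho:\B(E,F)\to\B(E)\otimes R$ with $\rho(z)=a\dt T$.

\begin{prop}\label{change}
The linear map
\[
\beta_T:\B(E,F)\otimes R\to\B(E)\otimes R,\qquad \beta_T(x\otimes r)=\rho(x)(1\otimes r),
\]
is bijective.
\end{prop}

\begin{proof}
Let $S=(s_{ji})$ be the inverse of $T=(t_{ij})$. By Lemma~\ref{operations} there is an algebra map $\theta:\B(E)\to\B(E,F)\otimes R^{\op}$ with $\theta(a)=z\dt S$. Put $\gamma(h\otimes r)=\theta(h)(1\otimes r)$, this last product being taken in $\B(E,F)\otimes R$.

For multi-indices of a common length $d\geq 0$, write $z_{\bi\bj}=z_{i_1j_1}\cdots z_{i_dj_d}$, and define $a_{\bi\bl}$ and $t_{\bl\bj}$ likewise. Write $s_{\bj\bl}=s_{j_dl_d}\cdots s_{j_1l_1}$, in the reverse order. Then
\[
\beta_T(z_{\bi\bj}\otimes r)=\sum_{\bl}a_{\bi\bl}\otimes t_{\bl\bj}\,r,\qquad
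\gamma(a_{\bi\bl}\otimes r)=\sum_{\bj}z_{\bi\bj}\otimes s_{\bj\bl}\,r .
\]
Cancelling from the middle with $ST=\I_m$ and $TS=\I_n$, we see that the matrices $(t_{\bl\bj})$ and $(s_{\bj\bl})$ are inverse to each other. As the monomials span the two algebras, $\gamma$ is the inverse of $\beta_T$.
\end{proof}

For $R=\B(E,F)$ and $T=z$, the map $\beta_T$ is the canonical map. With Lemma~\ref{coinv}, this gives the following.

\begin{cor}\label{galois}
If $\B(E,F)$ is faithfully flat over $k$, it is a $\B(E)$-Galois object.
\end{cor}

\section{The classification over a principal ideal domain}

Fix $E\in GL_n(k)$ and put $H=\B(E)$. A {\bf frame} of an $H$-comodule algebra $Z$ is an invertible matrix $T$ over $Z$, with $n$ rows, such that $\delta(T)=a\dt T$. For instance, $z$ is a frame of $\B(E,F)$.

\begin{lemma}\label{frame}
If $k$ is a PID, every $H$-Galois object $Z$ has a frame.
\end{lemma}

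\begin{proof}
For a left $H$-comodule $M$, let $W(M)$ be the module of columns $w\in M^n$ such that $\delta(w)=a\dt w$. It is the kernel of a linear map $M^n\to(H\otimes M)^n$. Put $W=W(Z)$, and let $H$ coact on the first factors of $Z\otimes Z$ and $H\otimes Z$.

By flatness, $W(Z\otimes Z)=W\otimes Z$. On the other hand, $v\mapsto a\dt v$ is a bijection from $Z^n$ to $W(H\otimes Z)$ with inverse $\varepsilon\otimes\id$, as one sees by applying $\id\otimes\varepsilon\otimes\id$ to the equation $(\Delta\otimes\id)(u)=a\dt u$. Now $\can$ is a comodule isomorphism and $\can(w\otimes y)=a\dt(wy)$ for $w\in W$, $y\in Z$. Therefore
\begin{equation}\label{mult}
W\otimes Z\to Z^n,\qquad w\otimes y\mapsto wy,
\end{equation}
is an isomorphism of right $Z$-modules.

The preimages of the $n$ standard basis vectors involve finitely many elements of $W$. If $W_0$ is their span, then $W_0\otimes Z\to W\otimes Z$ is onto, so $W=W_0$. Moreover $W\subset Z^n$ is torsion-free, because $Z$ is flat. Hence $W$ is free of some finite rank $m$, and $m\geq1$ since $Z\neq 0$. Let $T$ be the matrix whose columns are a basis of $W$. Then $\delta(T)=a\dt T$, and $T$ is invertible because it is the matrix of the isomorphism $Z^m\to Z^n$ given by \eqref{mult}.
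\end{proof}

We can now prove the two halves of Aubriot's theorem.

\begin{theorem}\label{generic}
Let $k$ be a PID, $n\geq 2$ and $E\in GL_n(k)$. Every $\B(E)$-Galois object $Z$ is isomorphic to $\B(E,F)$ for some $m\geq 2$ and some $F\in GL_m(k)$ satisfying $\Tr(F^{-1}F^t)=\Tr(E^{-1}E^t)$.
\end{theorem}

\begin{proof}
Let $T$ be a frame of $Z$, of size $n\times m$ and with inverse $S$, and put $F=T^tET$. Since
\[
\delta(F)=(1\otimes T^t)(a^tEa\otimes 1)(1\otimes T)=1\otimes F,
\]
the matrix $F$ is scalar. We may therefore transpose $FS=T^tE$, which gives $S^tF^t=E^tT$ and then
\[
(SE^{-t}S^t)F^t=ST=\I_m .
\]
So right multiplication by $F^t$ is surjective on rows in $Z^m$. By faithful flatness it is surjective on $k^m$, that is, $F\in GL_m(k)$. Thus $T$ is an $(E,F)$-isometry, and Lemma~\ref{necessary} gives $m\geq 2$ and the equality of traces.

Let $\varphi:\B(E,F)\to Z$ be the algebra map with $\varphi(z)=T$. It is colinear because $\delta(T)=a\dt T$, and we have
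\[
\can\circ(\varphi\otimes\id_Z)=\beta_T .
\]
Both $\can$ and $\beta_T$ are bijective, the latter by Proposition~\ref{change}. Hence $\varphi\otimes\id_Z$ is bijective, and so is $\varphi$.
\end{proof}

The second half holds over any nonzero commutative ring $k$.

\begin{theorem}\label{unique}
Let $F_1\in GL_{m_1}(k)$ and $F_2\in GL_{m_2}(k)$ be such that $\B(E,F_1)$ and $\B(E,F_2)$ are faithfully flat. These two $\B(E)$-Galois objects are isomorphic if and only if $m_1=m_2$ and $F_1=PF_2P^t$ for some $P\in GL_{m_1}(k)$.
\end{theorem}

\begin{proof}
Both algebras are Galois objects by Corollary~\ref{galois}. Let $z_1$ and $z_2$ be their matrices of generators. If $F_1=PF_2P^t$, then $z_1\mapsto z_2P^t$ and $z_2\mapsto z_1P^{-t}$ define mutually inverse maps of comodule algebras.

Conversely, let $f:\B(E,F_1)\to\B(E,F_2)$ be an isomorphism. Then $f(z_1)$ and $z_2$ are two frames of $\B(E,F_2)$. The invertible matrix $Q=z_2^{-1}f(z_1)$ satisfies
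\[
\delta(Q)=(a\dt z_2)^{-1}\big(a\dt f(z_1)\big)=1\otimes Q,
\]
and consequently $\delta(Q^{-1})=1\otimes Q^{-1}$. Hence $Q$ and $Q^{-1}$ are scalar, which forces $m_1=m_2$. Finally $F_1=f(z_1)^tEf(z_1)=Q^tz_2^tEz_2Q=Q^tF_2Q$, and we take $P=Q^t$.
\end{proof}

\section{Existence over a field}

From now on $k$ is a field, so that faithfully flat means nonzero. To complete the classification we need the following result of Bichon \cite[Section 4]{B1}.

\begin{theorem}\label{nonzero}
Let $n,m\geq 2$, $E\in GL_n(k)$ and $F\in GL_m(k)$. If $\tau(E)=\tau(F)$, then $\B(E,F)\neq 0$.
\end{theorem}

It is enough to find an $(E,F)$-isometry over a nonzero algebra, so we may assume $k$ algebraically closed. Choose $\lambda\in k^*$ with $\lambda+\lambda^{-1}=\tau(F)$ and put
\[
G=F^{-1},\qquad D=\begin{pmatrix}0&1\\ \lambda^{-1}&0\end{pmatrix}.
\]
By \eqref{rel}, a $2\times m$ matrix with rows $x,y$ is a $(D,F)$-isometry if and only if
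\begin{gather}
yGx^t=1,\qquad xGy^t=\lambda, \label{link}\\
xGx^t=0,\qquad yGy^t=0,\qquad x^ty+\lambda^{-1}y^tx=F. \label{rest}
\end{gather}
We first solve \eqref{link} alone, and then obtain \eqref{rest} by recursion. A {\bf link} from a vector space $U$ to a vector space $V$ is a row $x$ of $m$ linear maps $U\to V$, together with a row $y$ of $m$ linear maps $V\to U$, satisfying \eqref{link}.

\begin{lemma}\label{start}
There is a link between two nonzero vector spaces.
\end{lemma}

\begin{proof}
With $y=vF^t$ and $\sigma=F^tF^{-1}$, the equations \eqref{link} become $v\sigma x^t=1$ and $xv^t=\lambda$. If $\sigma$ is not a multiple of $\I_m$, take $U=V=k$ and choose $x\in k^m$ such that $x^t$ and $\sigma x^t$ are linearly independent. The two linear equations then have a solution $v\in k^m$.

If $\sigma=s\I_m$, take $U=V=k[X]$ with the operators $X$ and $\partial=d/dX$. Put $c=\lambda-s^{-1}$ and
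\[
x=(1,\partial,0,\dots,0),\qquad v=(\lambda-c\,\partial X,\;cX,0,\dots,0).
\]
Then $xv^t=\lambda$ and $vx^t=\lambda-c(\partial X-X\partial)=s^{-1}$.
\end{proof}

\begin{lemma}\label{step}
Let $(x,y)$ be a link from $U$ to $V\neq 0$. There is a link $(x',y')$ from $V$ to a space $V'\neq 0$ such that
\[
x'Gx^t=0,\qquad yG(y')^t=0,\qquad x^ty+\lambda^{-1}(y')^tx'=F.
\]
\end{lemma}

\begin{proof}
View $Gx^t$ as a map $U\to V^m$ and $y$ as a map $V^m\to U$. Since $yGx^t=1$, the operator $1-Gx^ty$ is a projection of $V^m$ onto $V'=\ker y$ which kills the image of $Gx^t$. Call this projection $x':V^m\to V'$. Define $y'$ by requiring that $\lambda^{-1}G(y')^t:V'\to V^m$ be the inclusion.

By construction $x'Gx^t=0$, $yG(y')^t=0$, $x'G(y')^t=\lambda$ and $Gx^ty+\lambda^{-1}G(y')^tx'=1$. Multiplying the last identity by $F$ gives the third relation of the lemma, that is, $y'_ix'_j=\lambda(F_{ij}-x_iy_j)$. Therefore
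\[
y'G(x')^t=\lambda\sum_{i,j}G_{ij}(F_{ij}-x_iy_j)=\lambda\big(\tau(F)-\lambda\big)=1 .
\]
So $(x',y')$ is a link. The last equality also shows that $V'\neq0$, because $V\neq 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nonzero}]
Starting from Lemma~\ref{start} and iterating Lemma~\ref{step}, we get nonzero spaces $M_0,M_1,\dots$ and links $(x^{(d)},y^{(d)})$ from $M_d$ to $M_{d+1}$. Define operators on $\prod_d M_d$ by
\begin{align*}
x_i(\xi_0,\xi_1,\dots)&=(0,\,x_i^{(0)}\xi_0,\,x_i^{(1)}\xi_1,\dots),\\
y_i(\xi_0,\xi_1,\dots)&=(y_i^{(0)}\xi_1,\,y_i^{(1)}\xi_2,\dots).
\end{align*}
They preserve $\bigoplus_d M_d$, and they satisfy \eqref{link} and \eqref{rest} in every coordinate $d\geq 1$. Hence they satisfy these relations on the nonzero space $M=\prod_d M_d\big/\bigoplus_d M_d$. We have obtained a $(D,F)$-isometry $T_F$ over the nonzero algebra $R_F=\End_k(M)$.

Since $\tau(E)=\tau(F)$, the construction applies to $E$ with the same $\lambda$, and gives a $(D,E)$-isometry $T_E$ over a nonzero algebra $R_E$. By Lemma~\ref{operations}, $T_E^{-1}\dt T_F$ is an $(E,F)$-isometry over $R_E^{\op}\otimes R_F\neq 0$.
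\end{proof}

Let $X(E)$ be the set of matrices $F\in GL_m(k)$, for all $m\geq 2$, with $\tau(F)=\tau(E)$, taken up to the congruence $F\sim PFP^t$.

\begin{cor}
Let $k$ be a field, $n\geq 2$ and $E\in GL_n(k)$. Then $F\mapsto\B(E,F)$ induces a bijection from $X(E)$ to $\Gal(\B(E))$.
\end{cor}

\begin{proof}
By Theorem~\ref{nonzero} and Corollary~\ref{galois}, each $\B(E,F)$ is a Galois object. The map is well defined and injective by Theorem~\ref{unique}, and onto by Theorem~\ref{generic}.
\end{proof}

\end{document}
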